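\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defprop}[thm]{Definition-Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kbar}{\overline{k}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
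\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[$p$-torsion in unramified covers by counting]
{The structure of $p$-torsion in unramified Artin--Schreier covers:
a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\to X$ be an \'etale $\Zp$-cover of curves over a perfect field of
characteristic $p$. Cais and Ulmer used de Rham cohomology to describe the
group scheme $J_Y[p]$, with its Galois action, in terms of $J_X[p]$. We
obtain their theorem from the kernel of pull back on Jacobians and a single
inequality between orders of group schemes, which the Riemann--Hurwitz
formula forces to be an equality.
\end{abstract}

\maketitle

\section{Introduction}
Fix a perfect field $k$ of characteristic $p>0$, an \'etale Galois cover
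$\pi:Y\to X$ of smooth, proper, geometrically irreducible curves over $k$,
and an identification of its group $G$ with $\Zp$. Let $\gamma$ be the
resulting generator of $G$ and put $\delta=\gamma-1$. In $\Fp[G]$ we have
$\delta^p=0$ and $\delta^{p-1}=1+\gamma+\cdots+\gamma^{p-1}$. We write the
Riemann--Hurwitz relation between the genera in the form
\begin{equation}\label{eq:RH}
2g_Y=2g_X+(p-1)(2g_X-2).
\end{equation}

Denote the two Jacobians by $J_X$ and $J_Y$, and put $\J=J_Y[p]$. The main
theorem of Cais and Ulmer \cite[Theorem~1.2]{CU} computes the graded pieces
of $\J$ for the filtrations by images and by kernels of powers of $\delta$.
Their proof moves to de Rham cohomology by Dieudonn\'e theory and a theorem
of Oda \cite{Oda}, takes the $k[G]$-module structure from theorems of
Tamagawa \cite{Tam} and Nakajima \cite{Nak}, and then applies a
Hochschild--Serre spectral sequence. (For the local-local part, see also the
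freeness and control theorems of Cais \cite{Cai} for Dieudonn\'e modules in
unramified towers.)

The proof given here uses none of these tools. We observe that the $p$
quotients $\delta^i\J/\delta^{i+1}\J$ have orders at least
$p^{2g_X},p^{2g_X-2},\dots,p^{2g_X-2}$. By \eqref{eq:RH}, the product of these
bounds is already the order of $\J$. Every bound is therefore attained, and
the theorem follows.

\subsection*{The two filtrations}
We number the statements as in \cite{CU}. The subscripts $\et$, $m$, $ll$
denote \'etale, multiplicative and local-local parts, and $\A[\delta]$ and
$\A/\delta$ are the kernel and cokernel of $\delta$ on $\A$. Unless we say
otherwise, $\pi^*:J_X[p]\to\J$ and $\pi_*:\J\to J_X[p]$ are pull back and
push forward \emph{on $p$-torsion}.

\begin{defprop}\label{prop:GX}
Canonically, $\Ker\pi^*\cong\mu_p$ and $\Coker\pi_*\cong\Zp$. Moreover
$\Ker\pi^*\subset\im\pi_*$, and
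\[\GG_X:=\im\pi_*/\Ker\pi^*\]
is a self-dual $BT_1$ group scheme. It satisfies $\GG_{X,ll}=J_X[p]_{ll}$,
and its other two parts sit in exact sequences
\begin{gather}
0\to\GG_{X,\et}\to J_X[p]_\et\to\Zp\to0,\label{eq:Xet}\\
0\to\mu_p\to J_X[p]_m\to\GG_{X,m}\to0.\label{eq:Xm}
\end{gather}
\end{defprop}

This is the group scheme called $\GG_X$ in \cite{CU}; see
Section~\ref{ss:compare}.

\begin{thm}[Cais--Ulmer]\label{thm:main}\mbox{}
\begin{enumerate}
\item For $1\le i\le p-1$ we have, canonically,
\[\frac{\delta^i\J_\et}{\delta^{i+1}\J_\et}\cong
  \frac{\J_\et[\delta^{p+1-i}]}{\J_\et[\delta^{p-i}]}\cong\GG_{X,\et}.\]
The kernel and cokernel of $\delta$ fit into exact sequences
\begin{gather}
0\to\GG_{X,\et}\to\J_\et[\delta]\to\Zp\to0,\label{eq:etker}\\
0\to\Zp\to\J_\et/\delta\to\GG_{X,\et}\to0,\label{eq:etcoker}
\end{gather}
and $\pi^*:J_X[p]_\et\to\J_\et[\delta]$ is an isomorphism carrying
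\eqref{eq:Xet} to \eqref{eq:etker}.

\item For $1\le i\le p-1$ we have, canonically,
\[\frac{\delta^i\J_m}{\delta^{i+1}\J_m}\cong
  \frac{\J_m[\delta^{p+1-i}]}{\J_m[\delta^{p-i}]}\cong\GG_{X,m}.\]
The cokernel and kernel of $\delta$ fit into exact sequences
\begin{gather}
0\to\mu_p\to\J_m/\delta\to\GG_{X,m}\to0,\label{eq:mcoker}\\
0\to\GG_{X,m}\to\J_m[\delta]\to\mu_p\to0,\label{eq:mker}
\end{gather}
and $\pi_*:\J_m/\delta\to J_X[p]_m$ is an isomorphism carrying
\eqref{eq:mcoker} to \eqref{eq:Xm}.

\item For $0\le i\le p$ we have $\delta^i\J_{ll}=\J_{ll}[\delta^{p-i}]$, and
for $0\le i\le p-1$ we have, canonically,
\[\frac{\delta^i\J_{ll}}{\delta^{i+1}\J_{ll}}\cong
  \frac{\J_{ll}[\delta^{p-i}]}{\J_{ll}[\delta^{p-i-1}]}\cong J_X[p]_{ll}.\]
\end{enumerate}
\end{thm}

The geometric input to our proof is classical. The duality between $\pi^*$
and $\pi_*$, and the subquotient $(\Ker\pi^*)^\perp/\Ker\pi^*$ of which
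$\GG_X$ is an instance, are familiar from Mumford's study of double covers in
characteristic not $2$ \cite{Mum74}; see \cite[Proposition~3.4]{LMN} for
other degrees. The kernel of pull back along a torsor is treated in all
characteristics by Achter and Casalaina-Martin \cite{ACM}, and we reprove the
case we need. Our contribution is the count showing that these facts suffice.

\subsection*{Freeness}
The following is one of the equivalent conditions in
\cite[Definition-Lemma~1.3]{CU}. By Jordan normal form, it says that the
Dieudonn\'e module is free over $k[G]$.

\begin{defn}\label{def:free}
A finite commutative $k$-group scheme $\A$ with an $\Fp[G]$-module structure
is \emph{$G$-free} if $\delta^{p-1}:\A/\delta\to\A[\delta]$ is an isomorphism.
\end{defn}

\begin{cor}\label{cor:free}
The local-local part of $\J$ is $G$-free.
\end{cor}

Cais and Ulmer also prove a companion to Theorem~\ref{thm:main} for pointed
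curves. We deduce it with the help of Hilbert's Theorem~90.

\begin{thm}[Cais--Ulmer]\label{thm:point}
Given $S\in X(k)$ with fiber $T=\pi^{-1}(S)$, there exists a self-dual $BT_1$
group scheme $\HH$ with an $\Fp[G]$-module structure such that:
\begin{enumerate}
\item $\HH$ is $G$-free.
\item For $0\le i\le p$ we have $\delta^i\HH=\HH[\delta^{p-i}]$, and for
$0\le i\le p-1$ we have, canonically,
\[\frac{\delta^i\HH}{\delta^{i+1}\HH}\cong
  \frac{\HH[\delta^{p-i}]}{\HH[\delta^{p-i-1}]}\cong J_X[p].\]
\item $\HH_{ll}=\J_{ll}$, and the other parts of $\HH$ sit in canonical exact
sequences
\begin{gather}
0\to\J_\et\to\HH_\et\to\Res_{T/S}\Zp\to\Zp\to0,\label{eq:Het}\\
0\to\mu_p\to\Res_{T/S}\mu_p\to\HH_m\to\J_m\to0.\label{eq:Hm}
\end{gather}
\end{enumerate}
\end{thm}

\subsection*{Outline of the paper}
Section~\ref{s:groups} lists the textbook facts we use, and
Section~\ref{s:mods} contains two elementary lemmas on $G$-modules. The count
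is Proposition~\ref{prop:count} in Section~\ref{s:count}. The theorems are
read off in Section~\ref{s:proofs}. Section~\ref{s:comments} compares our
definition of $\GG_X$ with the original one and notes that the same count
handles cyclic covers of degree $p^n$.

\subsection*{Standing notation}
The symbols $k$, $\pi$, $G$, $\gamma$, $\delta$ and $\J$ keep the meanings
above, and $\kbar$ is an algebraic closure of $k$. An element $\sigma\in G$
acts on divisors of $Y$ by push forward and on functions by
$f\mapsto f\circ\sigma^{-1}$. No rational point is assumed except in
Theorem~\ref{thm:point}.

\section{Group schemes and Jacobians}\label{s:groups}
Finite commutative $k$-group schemes killed by $p$ form an abelian category,
in which we take all kernels, images and quotients. If $\A$ has order $p^n$,
put $\ell(\A)=n$. The function $\ell$ is additive in short exact sequences.
In particular, it takes the same value on the kernel and the cokernel of an
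endomorphism.

Because $k$ is perfect, there is a functorial decomposition
$\A=\A_\et\oplus\A_m\oplus\A_{ll}$. Cartier duality $\A\mapsto\A^D$ is exact,
exchanges the first two types, preserves the third, and sends $\mu_p$ to
$\Zp$. See \cite[Ch.~II]{Dem} for these facts. One calls $\A$
\emph{self-dual} if $\A\cong\A^D$, and $BT_1$ if the kernel of Frobenius is
the image of Verschiebung. The latter condition is automatic on $\A_\et$ and
$\A_m$, so it depends only on $\A_{ll}$.

Let $Z$ be $X$ or $Y$. The Jacobian $J_Z$ is the identity component of
$\Pic_{Z/k}$, the fppf sheaf associated to the functor $R\mapsto\Pic(Z_R)$ on
$k$-algebras \cite[\S\S8.1, 9.2]{BLR}. The group $J_Z(\kbar)$ is divisible,
$J_Z[p]$ is a $BT_1$ with $\ell(J_Z[p])=2g_Z$, and the canonical polarization
$\lambda_Z$ identifies $J_Z[p]$ with $J_Z[p]^D$ \cite[\S\S6, 15]{Mum70}.
With these identifications,
\begin{equation}\label{eq:basic}
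\delta\pi^*=0,\qquad\pi_*\delta=0,\qquad\pi^*\pi_*=\delta^{p-1},
\qquad(\pi_*)^D=\pi^*.
\end{equation}
Indeed, the identities $\gamma\pi^*=\pi^*$, $\pi_*\gamma=\pi_*$ and
$\pi^*\pi_*=\sum_i\gamma^i$ hold for divisors over $\kbar$, hence on the
Jacobians. For the last formula, work over $\kbar$ and choose Abel--Jacobi
maps $a_Z:Z\to J_Z$ with compatible base points, so that
$\pi_*a_Y=a_X\pi$. Now apply $\Pic^0$ and use $a_Z^*=-\lambda_Z^{-1}$
\cite[Lemma~6.9]{Mil}.

\section{$G$-modules}\label{s:mods}
Let $\A$ be a finite commutative $k$-group scheme with an $\Fp[G]$-module
structure, and set
\[d_i=\ell(\delta^i\A/\delta^{i+1}\A)\qquad(0\le i\le p-1).\]
The $d_i$ add up to $\ell(\A)$. Since $\delta$ maps each of these quotients
onto the next,
\begin{equation}\label{eq:chain}
\ell(\A[\delta])=\ell(\A/\delta)=d_0\ge d_1\ge\cdots\ge d_{p-1}
=\ell(\delta^{p-1}\A).
\end{equation}

\begin{lemma}\label{lem:graded}
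If $d_i=d_{p-1}$, then $\delta^i\A\cap\A[\delta]=\delta^{p-1}\A$, and we have
isomorphisms
\[\frac{\delta^i\A}{\delta^{i+1}\A}
  \xrightarrow{\ \delta^{p-1-i}\ }\delta^{p-1}\A
  \xleftarrow{\ \delta^i\ }\frac{\A[\delta^{i+1}]}{\A[\delta^i]}.\]
\end{lemma}

\begin{proof}
The left arrow is a surjection between groups of equal order. The group
$\delta^i\A\cap\A[\delta]$ is the kernel of
$\delta:\delta^i\A\onto\delta^{i+1}\A$, so it has order $p^{d_i}$. It contains
$\delta^{p-1}\A$ and therefore equals it. Finally, $\delta^i$ maps
$\A[\delta^{i+1}]$ onto $\delta^i\A\cap\A[\delta]$ with kernel $\A[\delta^i]$.
\end{proof}

\begin{lemma}\label{lem:free}
The following are equivalent: \textup{(a)} $\A$ is $G$-free;
\textup{(b)} $d_0=d_{p-1}$; \textup{(c)} $\ell(\A)=p\,\ell(\A[\delta])$.
When they hold, $\delta^i\A=\A[\delta^{p-i}]$ for $0\le i\le p$, and each
successive quotient of this filtration is canonically isomorphic to
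$\A[\delta]$.
\end{lemma}

\begin{proof}
The source and target of $\delta^{p-1}:\A/\delta\to\A[\delta]$ have order
$p^{d_0}$, and its image has order $p^{d_{p-1}}$. Thus (a) and (b) are
equivalent. By \eqref{eq:chain}, (b) and (c) both say that all the $d_i$ are
equal. In that case both sides of the inclusion
$\delta^i\A\subset\A[\delta^{p-i}]$ have order $p^{(p-i)d_0}$, and
Lemma~\ref{lem:graded} identifies each quotient with
$\delta^{p-1}\A=\A[\delta]$.
\end{proof}

\section{$J_Y[p]$ as an $\Fp[G]$-module}\label{s:count}

\begin{proof}[Proof of Definition-Proposition~\ref{prop:GX}]
Let $R$ be a $k$-algebra. By Galois descent \cite[\S6.2]{BLR}, line bundles on
$X_R$ are the same as $G$-equivariant line bundles on $Y_R$. Since
$H^0(Y_R,\OO)=R$, an equivariant structure on the trivial bundle is a
character $G\to R^\times$. Distinct characters give non-isomorphic equivariant
bundles, because the automorphisms of the trivial bundle are scalars.
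Evaluation at $\gamma$ identifies $\Hom(G,R^\times)$ with $\mu_p(R)$, so
\[0\to\mu_p(R)\to\Pic(X_R)\to\Pic(Y_R)\]
is exact, functorially in $R$. Sheafifying, we find that $\mu_p$ is the kernel
of $\Pic_{X/k}\to\Pic_{Y/k}$. It is connected and killed by $p$, so it lies in
$J_X[p]$. Hence $\Ker\pi^*=\mu_p$, and dually $\Coker\pi_*=\Zp$.

As $\Coker\pi_*$ is \'etale, $\im\pi_*$ contains
$J_X[p]_m\oplus J_X[p]_{ll}$, and in particular $\mu_p$. Taking parts gives
\eqref{eq:Xet}, \eqref{eq:Xm} and $\GG_{X,ll}=J_X[p]_{ll}$. The last of these
shows that $\GG_X$ is a $BT_1$. By \eqref{eq:basic}, $\pi^*$ induces an
isomorphism
\begin{equation}\label{eq:bottom}
\GG_X\cong\im(\pi^*\pi_*)=\delta^{p-1}\J.
\end{equation}
The map $\pi^*\pi_*$ is its own Cartier dual, so its image is self-dual.
\end{proof}

From now on we identify $\GG_X$ with $\delta^{p-1}\J$ by \eqref{eq:bottom},
and $d_i$ refers to $\A=\J$.

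\begin{prop}\label{prop:count}
We have $d_0=2g_X$ and $d_1=\cdots=d_{p-1}=2g_X-2$, and the maps
\[\pi^*:J_X[p]_\et\to\J_\et[\delta],\qquad
  \pi^*:J_X[p]_{ll}\to\J_{ll}[\delta],\qquad
  \pi_*:\J_m/\delta\to J_X[p]_m\]
are isomorphisms.
\end{prop}

\begin{proof}
The three maps exist by \eqref{eq:basic}. The first two are injective because
$\Ker\pi^*$ is multiplicative, and the third is surjective because
$\Coker\pi_*$ is \'etale. Therefore
\[d_0=\ell(\J_\et[\delta])+\ell(\J_{ll}[\delta])+\ell(\J_m/\delta)
  \ge\ell(J_X[p])=2g_X,\]
with equality only if all three are isomorphisms. For $1\le i\le p-1$,
\eqref{eq:chain} and \eqref{eq:bottom} give
\[d_i\ge\ell(\GG_X)=2g_X-2.\]
Adding these $p$ inequalities and using \eqref{eq:RH}, we get
\[2g_Y=d_0+\cdots+d_{p-1}\ \ge\ 2g_X+(p-1)(2g_X-2)=2g_Y.\]
So each of them is an equality.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:point}}
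\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:free}]
Let $1\le i\le p-1$. By Proposition~\ref{prop:count}, Lemma~\ref{lem:graded}
applies to $\J$ with the indices $i$ and $p-i$, and it gives
\[\frac{\delta^i\J}{\delta^{i+1}\J}\cong\GG_X\cong
  \frac{\J[\delta^{p+1-i}]}{\J[\delta^{p-i}]}.\]
The \'etale and multiplicative parts of this are the displayed isomorphisms in
(1) and (2).

Next let $c:\J[\delta]\to\J/\delta$ be the natural map, and consider the complex
\begin{equation}\label{eq:four}
0\to\GG_X\to\J[\delta]\xrightarrow{\ c\ }\J/\delta
  \xrightarrow{\ \delta^{p-1}\ }\GG_X\to0.
\end{equation}
It is exact at both copies of $\GG_X=\delta^{p-1}\J$. It is exact at
$\J[\delta]$ because $\Ker c=\delta\J\cap\J[\delta]=\delta^{p-1}\J$, by
Lemma~\ref{lem:graded} with $i=1$. Since the two middle terms have the same
order, it is also exact at $\J/\delta$.

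On \'etale parts, the isomorphism $\pi^*$ of Proposition~\ref{prop:count}
identifies the inclusion in \eqref{eq:Xet} with the inclusion in
\eqref{eq:four}. Hence $(\im c)_\et\cong\Zp$. Cutting \eqref{eq:four} at
$\im c$ yields \eqref{eq:etker}, identified with \eqref{eq:Xet}, and
\eqref{eq:etcoker}. This proves (1).

On multiplicative parts, since $\delta^{p-1}=\pi^*\pi_*$, the isomorphism
$\pi_*$ of Proposition~\ref{prop:count} identifies the surjection in
\eqref{eq:four} with the surjection in \eqref{eq:Xm}. Hence
$(\im c)_m\cong\mu_p$. Cutting at $\im c$ yields \eqref{eq:mcoker}, identified
with \eqref{eq:Xm}, and \eqref{eq:mker}. This proves (2).

On local-local parts, $\pi^*$ identifies $J_X[p]_{ll}=\GG_{X,ll}$ with both
$\J_{ll}[\delta]$ and $\delta^{p-1}\J_{ll}$. So $\J_{ll}$ satisfies condition
(b) of Lemma~\ref{lem:free}, which gives (3) and the corollary.
\end{proof}

Write $f_Z=\ell(J_Z[p]_\et)$ for the $p$-rank. Counting orders in part (1)
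recovers the Deuring--Shafarevich formula
\begin{equation}\label{eq:DS}
f_Y=f_X+(p-1)(f_X-1).
\end{equation}

To prove Theorem~\ref{thm:point} we enlarge $\J_\et$. The idea of gaining
freeness by allowing poles along $T$ is taken from \cite{Nak} and \cite{CU}.
We apply it to functions in place of differentials, in the spirit of the
classical treatments of \eqref{eq:DS} by Galois cohomology, such as
\cite{Mad}.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $(Z,\Sigma)$ be $(X,S)$ or $(Y,T)$, let $K_Z=\kbar(Z)$, and define
\[E_Z=\{f\in K_Z^\times:\ p\mid\ord_z f\text{ for all }
  z\in Z(\kbar)\smallsetminus\Sigma(\kbar)\}\,/\,K_Z^{\times p}.\]
We claim that there is an exact sequence
\begin{equation}\label{eq:kummer}
0\to J_Z[p](\kbar)\to E_Z\xrightarrow{\ \ord\ }(\Zp)^{\Sigma(\kbar)}
  \xrightarrow{\ \mathrm{sum}\ }\Zp\to0.
\end{equation}
The kernel of $\ord$ consists of the classes of functions with $\dv f=pB$ for
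some divisor $B$. As constants are $p$-th powers, $f\mapsto[B]$ identifies
this kernel with $J_Z[p](\kbar)$. The image of $\ord$ has sum zero because
$\deg\dv f=0$. Conversely, a vector with sum zero lifts to a divisor $C$ of
degree zero supported on $\Sigma$. Divisibility of $J_Z(\kbar)$ lets us write
$C=pB+\dv f$, and then $f$ maps to the given vector. The sum map is onto since
$\Sigma\ne\emptyset$, so the claim holds.

All these maps commute with $\Gal(\kbar/k)$, and with $G$ when $Z=Y$. For
$Z=X$ the sum map is bijective, so $E_X=J_X[p](\kbar)$. Let $\E$ be the
\'etale $k$-group scheme with $\E(\kbar)=E_Y$. By \eqref{eq:kummer} and
\eqref{eq:DS},
\[\ell(\E)=f_Y+p-1=pf_X.\]

In characteristic $p$ the sequence
\[1\to K_Y^\times\xrightarrow{\ f\mapsto f^p\ }K_Y^\times\to
  K_Y^\times/K_Y^{\times p}\to1\]
is exact, and $H^1(G,K_Y^\times)=0$ by Hilbert's Theorem~90. Hence
$(K_Y^\times/K_Y^{\times p})^G=K_X^\times/K_X^{\times p}$. Since $\pi$ is
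\'etale, pull back preserves orders of vanishing, so $E_Y^G=E_X$. In other
words, $\E[\delta]\cong J_X[p]_\et$. Thus $\E$ satisfies condition (c) of
Lemma~\ref{lem:free}, and so $\E/\delta\cong J_X[p]_\et$ as well.

Let $G$ act on Cartier duals contragrediently. Then
\[\E^D[\delta]=(\E/\delta)^D\cong(J_X[p]_\et)^D\cong J_X[p]_m,\]
so $\E^D$ also satisfies (c). Now put
\[\HH=\E\oplus\E^D\oplus\J_{ll}.\]
This is a self-dual $BT_1$ because $\J_{ll}$ is one. Each summand is $G$-free,
and the isomorphisms above, together with Proposition~\ref{prop:count}, give
$\HH[\delta]\cong J_X[p]$ canonically. Lemma~\ref{lem:free} yields (1) and (2).

Finally, \eqref{eq:kummer} for $Z=Y$ is the sequence \eqref{eq:Het}. Its
Cartier dual is \eqref{eq:Hm}, because the $G$-invariant polarization
$\lambda_Y$ identifies $(\J_\et)^D$ with $\J_m$, and the coordinatewise pairing
identifies $(\Res_{T/S}\Zp)^D$ with $\Res_{T/S}\mu_p$. This proves (3).
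\end{proof}

\section{Comments}\label{s:comments}

\subsection{The two definitions of $\GG_X$}\label{ss:compare}
In \cite[Proposition~4.1]{CU}, the surjection $J_X[p]\onto\Zp$ is defined on
Dieudonn\'e modules by the class in $H^1_{dR}(X)$ of the torsor $Y\to X$, and
$\mu_p\into J_X[p]$ is its Cartier dual. The torsor becomes trivial on $Y$, so
that surjection vanishes on $\im\pi_*$. Its kernel and $\im\pi_*$ both have
index $p$, so they coincide. Dually, the copy of $\mu_p$ in \cite{CU} is
$\Ker\pi^*$. The two definitions therefore give the same subquotient of
$J_X[p]$. Rescaling the identifications with $\Zp$ and $\mu_p$ has no effect
on Theorem~\ref{thm:main}.

\subsection{Cyclic covers of degree $p^n$}
Suppose instead that $G$ is cyclic of order $q=p^n$. Then $\delta^q=0$, and
$\delta^{q-1}$ is the sum of the elements of $G$. The descent argument shows
that $\Pic_{X/k}\to\Pic_{Y/k}$ has kernel $\mu_q$, which meets $J_X[p]$ in
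$\mu_p$. So $\GG_X$ again has order $p^{2g_X-2}$, while Riemann--Hurwitz reads
$2g_Y=2g_X+(q-1)(2g_X-2)$. The same proof therefore gives
Theorem~\ref{thm:main} and Corollary~\ref{cor:free} for $J_Y[p]$, with $q$ in
place of $p$ in the exponents of $\delta$ and in the ranges of $i$.

\begin{thebibliography}{Mum74}

\bibitem[ACM]{ACM} J.~D. Achter and S.~Casalaina-Martin,
\emph{Putting the $p$ back in Prym}, arXiv:2312.13263.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
\emph{N\'eron models}, Springer, 1990.

\bibitem[Cai22]{Cai} B.~Cais,
\emph{Iwasawa Dieudonn\'e theory of function fields}, arXiv:2207.02283.

\bibitem[CU]{CU} B.~Cais and D.~Ulmer,
\emph{$p$-torsion for unramified Artin--Schreier covers of curves},
arXiv:2307.16346.

\bibitem[Dem72]{Dem} M.~Demazure,
\emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302,
Springer, 1972.

\bibitem[LMN26]{LMN} Y.~Len, S.~Molcho and N.~Nabijou,
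\emph{Hodge integrals on admissible covers and tautological projections of
Prym classes}, arXiv:2609.17703.

\bibitem[Mad77]{Mad} M.~L. Madan,
\emph{On a theorem of M.~Deuring and I.~R.~\v{S}afarevi\v{c}},
Manuscripta Math. \textbf{23} (1977), 91--102.

\bibitem[Mil86]{Mil} J.~S. Milne, \emph{Jacobian varieties}, in
Arithmetic geometry, Springer, 1986, 167--212.

\bibitem[Mum70]{Mum70} D.~Mumford, \emph{Abelian varieties},
Oxford University Press, 1970.

\bibitem[Mum74]{Mum74} D.~Mumford, \emph{Prym varieties I}, in
Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[Nak85]{Nak} S.~Nakajima,
\emph{Equivariant form of the Deuring--\v{S}afarevi\v{c} formula for
Hasse--Witt invariants}, Math. Z. \textbf{190} (1985), 559--566.

\bibitem[Oda69]{Oda} T.~Oda,
\emph{The first de Rham cohomology group and Dieudonn\'e modules},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

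\bibitem[Tam51]{Tam} T.~Tamagawa,
\emph{On unramified extensions of algebraic function fields},
Proc. Japan Acad. \textbf{27} (1951), 548--551.

\end{thebibliography}
\end{document}
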